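\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem 6.1}
\newtheorem*{thmB}{Theorem 6.2}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Symm}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Defd}{\Def^{\mathrm{diff}}}
\newcommand{\hkr}{\mathtt{hkr}}
\newcommand{\pr}{\mathtt{pr}}
\newcommand{\cotr}{\mathtt{cotr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
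\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}_R}
\newcommand{\sS}{\mathfrak{s}(\mathcal{O}_X)_{\mathcal{S}}}
\newcommand{\sKS}{\mathfrak{s}^{KS}(\mathcal{O}_X)_{\mathcal{S}}}
\newcommand{\gS}{\mathfrak{g}(\mathcal{O}_X)_{\mathcal{S}}}

\begin{document}

\title{Formality for algebroid stacks on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the formality theorem for gerbes from manifolds to singular algebraic, complex analytic and differentiable spaces. The deformations of a gerbe are governed by twisted derived multivector fields with universal higher brackets. These brackets can be discarded on local complete intersections, but not in general.
\end{abstract}

\maketitle

\section{Introduction}
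By the formality theorem of M.~Kontsevich \cite{K}, formal deformations of the algebra of functions on a manifold are classified by formal Poisson structures. P.~Bressler, A.~Gorokhovsky, R.~Nest and B.~Tsygan proved the analogous result for a gerbe $\cS$ on a $C^\infty$ manifold $X$ (\cite{BGNT3}, Theorem 6.1). The deformations of $\cS$ form the Deligne $2$-groupoid of the $L_\infty$-algebra $\mathfrak{s}(\cO_X)_H$ of multivector fields, twisted by a closed $3$-form $H$ in the class of $\cS$. In \cite{BGNT4} they included manifolds with two complementary integrable distributions, in particular complex manifolds. For the trivial gerbe, A.~Yekutieli \cite{Y} treated smooth algebraic varieties, and J.~Pridham \cite{Pr} proved formality for spaces with perfect cotangent complex. The commutative and gerby deformations of gerbes on derived stacks are studied by R.~Kurama \cite{Ku}.

In this paper we keep the gerbe and drop the assumption of smoothness. Let $X$ be a separated scheme of finite type in characteristic zero, a complex analytic space, or a differentiable space; the precise conventions, which also admit Deligne--Mumford stacks, are in \ref{ss:spaces}. Let $\LL$ be its cotangent complex. To a twisted form $\cS$ of $\cO_X$ we attach a differential graded Lie algebra (DGLA) $\sS$. It is a model of
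\[
\bigoplus_{p\geq 0}\RHom(\textstyle\bigwedge^p\LL,\cO_X)[1-p]
\]
with the Schouten bracket, whose differential is modified by the contraction with a cocycle representing $d\log[\cS]$. Its Maurer--Cartan elements are the twisted derived Poisson structures. The same complex carries an $L_\infty$-structure $\sKS$, in which the Schouten bracket is corrected by universal operations of the kind introduced by B.~Shoikhet \cite{Sh}.

In the algebraic case $\Defd(\cS)$ denotes the $2$-groupoid of all flat deformations of $\cS$. In the other two cases it consists of those which are locally given by polydifferential operators, that is, by star products if $X$ is a manifold. Our main results are the following.

\begin{thmA}
For every $X$, every twisted form $\cS$ of $\cO_X$ and every Artin algebra $R$ there is an equivalence of $2$-groupoids, natural in $R$,
\[
\MC^2(\sKS\otimes\m)\cong\Defd(\cS)(R).
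\]
\end{thmA}

\begin{thmB}
Suppose that $X$ is a local complete intersection outside a closed subset $Z$ such that $\mathcal{H}^i_Z(\cO_X)=0$ for $i\leq 3$. Then there is an equivalence, natural in $R$,
\[
\MC^2(\sS\otimes\m)\cong\Defd(\cS)(R).
\]
If $X$ is a $C^\infty$ manifold, then $\sS$ may be replaced by $\mathfrak{s}(\cO_X)_H$.
\end{thmB}

The last assertion is the theorem of \cite{BGNT3}, which has to be read as a statement about star products (Remark \ref{wild}). Theorem 6.2 applies to all local complete intersections. It also applies to Cohen--Macaulay varieties which are local complete intersections in codimension three, for instance to all varieties with symplectic singularities (see \cite{Ka}). Gerbes on smooth algebraic varieties are torsion, so the algebraic case of the twist is visible only on singular ones (Example \ref{nodal}).

One would like to have Theorem 6.2 with no hypothesis on $X$. Theorem \ref{counter}, modelled on examples of O.~Mathieu \cite{Ma}, shows that this is false. We do not determine the exact class of singularities for which it holds.

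The proof goes as follows. Jets are replaced by a resolution of $\cO_X$, in the spirit of Palamodov's resolvents \cite{Pa}, which contains the cocycle of $\cS$ among its units and on which polydifferential operators compute the derived Hochschild complex. We compare these operators with the Hochschild complex of the gerbe, in the form used by W.~Lowen \cite{Lo}, by an explicit twisted cotrace. The use of forms on simplices for this purpose goes back to \cite{BGNT1}. Theorem 6.1 then follows by homotopy transfer. For Theorem 6.2 we need Pridham's formality in a form which commutes strictly with inner derivations, and we obtain it by the method of \cite{DTT}, as is done for manifolds in \cite{BGNT3}.

Section \ref{prelim} introduces the resolution and the twisted complexes. Section \ref{defs} identifies the DGLA controlling the deformations of $\cS$. Section \ref{form} contains the local formality statements, and Section \ref{twform} their twisted global versions. The main theorems and the counterexample are proved in Section \ref{appl}.

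\section{Preliminaries}\label{prelim}

\subsection{Notations}\label{ss:spaces}
Throughout, $k$ is a field of characteristic zero and $(X,\cO)$ is of one of the following types.
\begin{itemize}
\item[(A)] A Deligne--Mumford stack with affine diagonal, locally of finite type over $k$. We use the \'etale topology, and an open set means an \'etale map to $X$.
\item[(B)] A complex analytic space.
\item[(C)] A differentiable space \cite{NS}, i.e.\ locally the quotient of $C^\infty(\mathbb{R}^n)$ by a closed ideal, which is covered by charts as defined below. Functions are complex valued.
\end{itemize}
In cases (B) and (C) we take $k=\CC$ and assume $X$ Hausdorff and second countable. In these cases a section of $\cO$ with zero Taylor series at every point vanishes, by the theorems of Krull and Whitney.

Let $\mathbb{K}^n$ stand for $\mathbb{A}^n_k$, $\CC^n$, $\mathbb{R}^n$ respectively. A \emph{chart} on an open set $U$ is a locally closed embedding $z\colon U\to\mathbb{K}^n$ together with a resolution
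\[
K=z^{-1}\cO_{\mathbb{K}^n}\otimes\Symm E\longrightarrow\cO_U
\]
by a sheaf of commutative DG algebras. Here $E$ is negatively graded and finite dimensional in each degree. In case (A) we require $U$ to be affine and $z$ closed, and take for $K$ a resolution $k[z]\otimes\Symm E$ of $\cO(U)$. In cases (A) and (B) charts exist locally, by Tate's construction (see \cite{Pa}). A chart is \emph{Koszul} if $E$ is concentrated in degree $-1$, and $X$ is a \emph{local complete intersection} if it is covered by Koszul charts. Examples of type (C) are manifolds and the zero loci of regular sequences of real analytic functions \cite{Mal}.

A nonempty open set is \emph{basic} if it carries a chart and, in case (B), is Stein. The sheaf $\cO$ is acyclic on basic sets, and the product over $X$ of two basic sets is basic or empty. If $U$ is basic, then $K(U)\to\cO(U)$ is a quasi-isomorphism, because the terms of $K$ are acyclic on $U$. In case (B) this uses the existence of Stein neighborhoods \cite{Siu}.

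\subsection{Deligne groupoids}
Artin algebras are local with residue field $k$. For an $L_\infty$-algebra $\mathfrak{g}$ let $\Sigma(\mathfrak{g}\otimes\m)$ be the Kan complex of Maurer--Cartan elements of \cite{H,G}. An $L_\infty$-quasi-isomorphism induces a homotopy equivalence of these complexes \cite{G,DR}. Our algebras have cohomology in degrees $\geq-1$, so that $\Sigma(\mathfrak{g}\otimes\m)$ is a $2$-type. Its fundamental $2$-groupoid is denoted $\MC^2(\mathfrak{g}\otimes\m)$. For a DGLA concentrated in degrees $\geq -1$ it is equivalent to the Deligne $2$-groupoid \cite{BGNT5}.

\begin{lemma}\label{obstr}
Let $f\colon\mathfrak{g}\to\mathfrak{h}$ be a morphism of DGLA such that $H^i(\Cone f)=0$ for $i\leq0$. Then $\MC^2(f\otimes\m)$ is fully faithful. Suppose that $J\m=0$ for an ideal $J\subset\m$, and that $\beta$ is a Maurer--Cartan element of $\mathfrak{h}\otimes\m$ whose reduction modulo $J$ is in the essential image. Then there is a class in $H^1(\Cone f)\otimes J$, functorial in $f$, which vanishes if and only if $\beta$ is in the essential image.
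\end{lemma}
\begin{proof}
Reduction modulo $J$ is a fibration, and its nonempty fibers have homotopy groups $\pi_i=H^{1-i}(\mathfrak{g})\otimes J$. The first claim follows by induction on the length of $R$. After a gauge transformation we may assume that $\beta\equiv f(\gamma)$ modulo $J$, with $\gamma$ a Maurer--Cartan element modulo $J$. The obstruction is the class of $(d\gamma+\frac12[\gamma,\gamma],\,f(\gamma)-\beta)$. By the first claim its vanishing does not depend on the choices.
\end{proof}

\subsection{Twisted forms of $\cO$}
A \emph{twisted form} of $\cO$ is the $\cO$-linear algebroid stack $\cS$ associated with an $\cO^\times$-gerbe. Let $\cU$ be (a small model of) the category of pairs $(U,s)$, where $U$ is basic and $s$ is an isomorphism class in $\cS(U)$. A morphism $(V,t)\to(U,s)$ is a map $u\colon V\to U$ over $X$ with $u^*s=t$. This is the category of elements of a presheaf whose sheafification is a point. Hence sheaves and stacks on $\cU$ are the same as on $X$. We write $U$ for $(U,s)$, and $h_U$ for the presheaf it represents. The category $\cU/U$ consists of all basic sets over $U$.

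Choose an object in each class $s$, and an isomorphism $e_u\colon t\to u^*s$ for each morphism $u$. For $V_2\xrightarrow{v}V_1\xrightarrow{u}V_0$ we have $e_ue_v=c(u,v)e_{uv}$, where $c$ is a $2$-cocycle on $\cU$ with values in $\cO^\times$. We also write $c(V_0,V_1,V_2)$ for $c(u,v)$.

Let $Z_n=\bigoplus_{V_n\to\dots\to V_0}\mathbb{Z}[h_{V_n}]$ be the standard resolution of the constant presheaf $\mathbb{Z}$, and put
\[
G=Z_2/\partial Z_3\cong\ker(Z_1\to Z_0).
\]
This presheaf of free abelian groups carries a tautological $2$-cocycle, which is sent to $c$ by a homomorphism $G\to\cO^\times$. We denote the tautological cocycle by $c$ as well. Let $\mathcal{P}$ be the set of presheaves
\[
G^{\otimes r}\otimes k[h_{U_1}\times\dots\times h_{U_j}],\qquad r\geq0,\quad j\geq1 .
\]
It is closed under tensor products.

\begin{lemma}\label{acyclic}
If $M\in\mathcal{P}$, then $\Ext^i(M,\cO)=0$ for $i>0$.
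\end{lemma}
\begin{proof}
Since $\cO$ is acyclic on the objects of $\cU$, the groups $\Ext^i(M,\cO)$ are the same in presheaves and in sheaves. For $r=0$ they are $H^i(U_1\times_X\dots\times_XU_j,\cO)=0$. To pass from $M$ to $G\otimes M$, tensor the exact sequence $0\to G\to Z_1\to Z_0\to\mathbb{Z}\to0$ with $M$. The two middle terms become sums of members of $\mathcal{P}$ with the same $r$ as $M$.
\end{proof}

\subsection{The resolvent}
In case (A) put $P=k$ and $W_P=0$. In cases (B) and (C) put
\[
P(V)=\varinjlim_F\,\Gamma(V,z_F^{-1}\cO_{\mathbb{K}^{n_F}}),\qquad W_P=\bigoplus_{(U,z)}k[h_U]^{\oplus n}.
\]
Here $(U,z)$ runs over the objects of $\cU$ equipped with an embedding into some $\mathbb{K}^n$, the index $F$ runs over nonempty finite sets of such pairs with $V\to U$, and $z_F$ is the product embedding. We regard $W_P$ as spanned by the differentials of the coordinates.

We construct a presheaf of commutative DG algebras
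\[
A=P\otimes k[G]\otimes\Symm Y\longrightarrow\cO
\]
in degrees $\leq0$, with differential $Q$. The presheaf $Y^0$ is the sum of countably many copies of $M$ for every $M\in\mathcal{P}$ and every map $M\to\cO$. Inductively, $Y^{-j-1}$ is the sum of countably many copies of $M$ for every map from $M\in\mathcal{P}$ to the cycles of degree $-j$ in the kernel of $A\to\cO$. On such a copy $Q$ is the given map. Later steps do not change $A^{\geq-j}$. Therefore
\begin{equation}\label{trivfib}
\Hom(M,A)\to\Hom(M,\cO)\quad\text{is a surjective quasi-isomorphism}
\end{equation}
for all $M\in\mathcal{P}$. In particular each $A(U)$ resolves $\cO(U)$.

Let $W=W_P\oplus(k\otimes G)\oplus Y$. The element $[g]\in W$ defined by $g\in G$ stands for $dg/g$. The commuting derivations $\partial/\partial z$, $g\,\partial/\partial g$, $\partial/\partial y$ define a multiplicative Taylor expansion $\tau=\sum\tau_m$, where $\tau_m\colon A\to A\otimes\Symm^mW$; for example, $\tau(g)=g\exp[g]$. The derivation $\tau_1$ makes $A\otimes W$ a DG module, and we put $\LL=\cO\otimes_A(A\otimes W)$. The next lemma shows that the sheafification of $\LL$ is the usual cotangent complex.

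\begin{lemma}\label{chart}
Let $K$ be a chart on $U\in\cU$, and let $W_K=k^n\oplus E$. Over $\cU/U$ there is an embedding $K\subset A$ of DG algebras for which $W_K$ is a constant direct summand of $W$. The map $\cO\otimes W_K\to\LL$ induces a quasi-isomorphism of sheaves.
\end{lemma}
\begin{proof}
Send the coordinates to the corresponding variables of $A^0$. Inductively send each basis vector $e\in E$ to a new generator attached along $Qe$. In case (A) both complexes compute the cotangent complex of $\cO(V)$ for every $V\to U$.

In the other cases consider a stalk. The ring $P_x$ is obtained from $K^0_x$ by adding variables $z'$. For each of them choose $f\in K_x^0$ with the same image in $\cO_x$, and adjoin to $P_x\otimes\Symm E$ a variable $\zeta$ with $Q\zeta=z'-f$. We get a resolution $K'$ of $\cO_x$, semi-free over $P_x$, and $K_x\to A_x$ extends to a $P_x$-algebra map $K'\to A_x$. Both $K'$ and $A_x$ compute the cotangent complex of $\cO_x$ over $P_x$. Hence $\cO_x\otimes W_{K'}\to\LL_x$ is a quasi-isomorphism. The quotient of $\cO_x\otimes W_{K'}$ by $\cO_x\otimes W_K$ is spanned by the pairs $d\zeta$, $dz'$ and is acyclic.
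\end{proof}

\subsection{Multivectors and polydifferential operators}\label{ss:poly}
Let $\Hom_U$ denote the graded space of maps of presheaves on $\cU/U$. Put
\begin{align*}
\cV^p(U)&=\Hom_U(\Symm^p(W[1]),A),\\
D^n(U)&=\bigoplus_{m_1,\dots,m_n\geq1}\Hom_U(\Symm^{m_1}W\otimes\dots\otimes\Symm^{m_n}W,A)[-n],
\end{align*}
and $\cV=\bigoplus\cV^p$, $D=\bigoplus D^n$. Composition with Taylor expansions identifies $\cV^p$ with multiderivations of $A$, and $D^n$ with normalized polydifferential operators in $n$ arguments. We call $n$ the Hochschild degree. Thus $\cV$ is a presheaf of DG Gerstenhaber algebras with differential $[Q,\cdot]$. Likewise $D$ is a presheaf of DG brace algebras with differential $\delta+[Q,\cdot]$, where $\delta$ is the Hochschild differential. For a chart $K$ we define $D(K)$ in the same way, using $K(U)$ and $W_K$.

For $g\in G$ let $i_g$ be the bracket with $\log g$. It is defined on $\cV$ and $D$, since only the derivatives of $\log g$ occur. The operators $i_g$ are additive in $g$. They are derivations of degree $-1$ of all the operations, and they anticommute with each other and with the differentials.

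\begin{lemma}\label{multi}
The map $\cV^p(U)\to\Hom_{\cO|_U}(\Symm^p(\LL[1]),\cO)$ is a surjective quasi-isomorphism. Both sides compute $\RHom_U(\Symm^p(\LL[1]),\cO)$, taken in sheaves of $\cO$-modules. In particular their cohomology lies in degrees $\geq p$.
\end{lemma}
\begin{proof}
We have $\Hom_U(M,-)=\Hom(M\otimes k[h_U],-)$. Each homogeneous component of $\Symm^p(W[1])\otimes k[h_U]$ is a direct summand of a sum of members of $\mathcal{P}$. Filter by the degree of these components and apply \eqref{trivfib} and Lemma \ref{acyclic}.
\end{proof}

The complex $(D,\delta)$ is the sum of the complexes obtained by applying $\Hom_U(-,A)$ to the weight components of the reduced bar complex of $\Symm W$. These components are complexes of polynomial functors of $W$, with homology $\Symm^p(W[1])$. Polynomial functors over $\mathbb{Q}$ form a semisimple category. So there is a contraction, natural in $W$,
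\begin{equation}\label{contr}
\hkr\colon\cV\to D,\qquad\pr\colon D\to\cV,\qquad h\colon D^n\to D^{n-1},
\end{equation}
with $h\circ\hkr=0$, $\pr\circ h=0$ and $h^2=0$. The antisymmetrization $\hkr$ commutes with $[Q,\cdot]$ and with $i_g$. Since $h$ lowers the Hochschild degree, the perturbation lemma shows that $\hkr$ is a quasi-isomorphism for the total differentials.

\subsection{Twisted totalization}
Let $(\cA(\Delta^p),d_\Delta)$ be the algebra of polynomial forms in barycentric coordinates $t_0,\dots,t_p$. For a presheaf of complexes $F$, let $\Tot F$ be the complex of families $x_\sigma\in\cA(\Delta^p)\otimes F(U_p)$, indexed by the simplices $\sigma=(U_p\to\dots\to U_0)$ of $\cU$ and compatible with faces. It computes $\mathrm{R}\varprojlim F$. The Whitney form of the cocycle $c$,
\[
\omega_\sigma=2\sum_{i<j<l}(t_i\,dt_j\,dt_l-t_j\,dt_i\,dt_l+t_l\,dt_i\,dt_j)\log c(U_i,U_j,U_l),
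\]
is closed and compatible with faces. If $F$ carries operators $i_g$ as in \ref{ss:poly}, we let $\Tot(F)_\omega$ denote $\Tot F$ with $i_\omega$ added to the differential. We define the DGLA
\[
\sS=\Tot(\cV[1])_\omega,\qquad\gS=\Tot(D[1])_\omega .
\]
Multiplication of $\cV^p$ by $\lambda^{1-p}$ gives an isomorphism of DGLA
\begin{equation}\label{scale}
\Tot(\cV[1])_\omega\cong\Tot(\cV[1])_{\lambda\omega},\qquad\lambda\in k^\times .
\end{equation}

\begin{lemma}\label{tot}
Let $\Psi_\sigma\colon\cA(\Delta^p)\otimes F(U_p)\to\cA(\Delta^p)\otimes F'(U_p)$ be $\cA(\Delta^p)$-linear maps, compatible with faces and with the (possibly twisted) differentials. Let $\Psi$ be the induced map of totalizations, and let $\Psi_U$ be the maps for the $0$-simplices. Suppose that $H^i(\Cone\Psi_U)=0$ for all $U$ and all $i<r$. Then $H^i(\Cone\Psi)=0$ for $i<r$, and $H^r(\Cone\Psi)$ injects into $\prod_UH^r(\Cone\Psi_U)$.
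\end{lemma}
\begin{proof}
The filtration by skeleta is complete. Its $p$-th quotient is the product over $p$-simplices of the complexes $\cA(\Delta^p,\partial\Delta^p)\otimes F(U_p)$. Filter these by the degree of forms. The map induced by $\Psi_\sigma$ on $\cA(\Delta^p)\otimes H(F(U_p))$ is $\cA(\Delta^p)$-linear and commutes with $d_\Delta$, so it is $1\otimes H(\Psi_{U_p})$. The cohomology of $\cA(\Delta^p,\partial\Delta^p)$ is $k[-p]$. Hence the $p$-th quotient of $\Cone\Psi$ has cohomology only in degrees $\geq r+p$, and both claims follow.
\end{proof}

\section{Deformations of algebroid stacks}\label{defs}

\subsection{Deformations of linear stacks}
As in \cite{BGNT2,BGNT3}, $\Def(\cS)(R)$ is the $2$-groupoid of flat $R$-linear stacks $\cB$ equipped with an equivalence between the stack associated to $\cB\otimes_Rk$ and $\cS$.

\begin{definition}\label{diff}
In cases (B) and (C) a deformation $\cB$ is \emph{differential} if the following holds near every point. There are a chart $K$ and a Maurer--Cartan element of $D(K)[1]\otimes\m$, that is, a polydifferential $A_\infty$-structure on $K\otimes R$, such that the endomorphism sheaf of an object of $\cB$ is isomorphic to $\mathcal{H}^0(K\otimes R)$ as a deformation of $\cO$. Such deformations form a full sub-$2$-groupoid $\Defd(\cS)(R)$. In case (A) we put $\Defd=\Def$.
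\end{definition}

The proof of Theorem \ref{control} will show that any chart may be used. On a manifold one can take $K=\cO$, and the condition says that $\cB$ is locally a star product.

For $B=A$ or $B=\cO$ let $B_c$ be the following $\cU$-graded category. It has the objects of $\cU$, its morphisms over $u\colon V\to U$ form the space $B(V)e_u$, and
\[
(xe_u)(ye_v)=v^*(x)\,y\,c(u,v)\,e_{uv}.
\]
An $n$-cochain of $B_c$ assigns to each chain $V_n\xrightarrow{u_n}\dots\xrightarrow{u_1}V_0$ a multilinear map from $\prod_jB(V_j)e_{u_j}$ to $B(V_n)e_{u_1\cdots u_n}$. Let $C(B_c)(U)$ be the product over $n$ of the spaces of $n$-cochains of the pullback of $B_c$ to $\cU/U$. Then $C(B_c)[1]$ is a presheaf of DGLA.

\begin{lemma}[cf.\ \cite{Lo}]\label{graded}
There is a natural equivalence
\[
\MC^2(\Tot C(A_c)[1]\otimes\m)\cong\Def(\cS)(R).
\]
Over $U\in\cU$ it sends a deformation of $A_c$ to the stack defined by its $H^0$.
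\end{lemma}
\begin{proof}
Let $C(A_c,\cO_c)$ denote the cochains with values in $\cO_c$. For each $n$, the maps
\[
C^n(A_c)\to C^n(A_c,\cO_c)\leftarrow C^n(\cO_c)
\]
are quasi-isomorphisms, and the first one is surjective. Their fiber product consists of the cochains which descend to $\cO_c$. It is a DGLA quasi-isomorphic to both $C(A_c)[1]$ and $C(\cO_c)[1]$, and on its Maurer--Cartan elements the second projection is the passage to $H^0$. Gauge transformations do not change $H^0$ up to isomorphism.

Each $C^n(\cO_c)$ is a product of presheaves $U\mapsto\operatorname{Map}(\Hom_\cU(V_0,U),M)$ with $M$ a vector space, and these are injective. So $\Tot C(\cO_c)[1]$ is quasi-isomorphic to the DGLA of cochains of $\cO_c$ over all of $\cU$. This DGLA lies in degrees $\geq-1$. Its Deligne $2$-groupoid consists of the flat deformations of the graded category $\cO_c$, the graded functors reducing to the identity, and the natural isomorphisms reducing to the identity.

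In such a deformation every lift of $e_u$ is cartesian, by Nakayama's lemma. So the deformation is a linear fibered category over $\cU$, and its associated stack is a deformation of $\cS$. Conversely, let $\cB$ be a deformation of $\cS$. At each small extension the lifts of an object $s\in\cS(U)$ form a gerbe banded by a sum of copies of $\cO$. Since $H^1(U,\cO)=H^2(U,\cO)=0$, the object $s$ has a lift $\tilde s\in\cB(U)$, unique up to an isomorphism reducing to the identity. For the same reason $\Hom(\tilde t,u^*\tilde s)$ is a flat $R$-module with reduction $\cO(V)e_u$. These modules form a deformation of $\cO_c$ whose associated stack is $\cB$. Functors and natural transformations extend uniquely to associated stacks, so the two constructions are inverse equivalences.
\end{proof}

\subsection{The twisted cotrace}
Suppose that over $U$ we are given generators $e'_u$ with $e'_ue'_v=e'_{uv}$. Then the \emph{cotrace}
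\[
\cotr(\phi)(x_1e'_{u_1},\dots,x_ne'_{u_n})=\phi(x_1,\dots,x_n)\,e'_{u_1\cdots u_n},
\]
in which all $x_j$ are restricted to $V_n$, is a morphism of DGLA from $D(U)[1]$ to $C(A_c)(U)[1]$.

\begin{prop}\label{cotrace}
There is a morphism of DGLA $\Psi\colon\gS\to\Tot C(A_c)[1]$, given by maps $\Psi_\sigma$ as in Lemma \ref{tot}, such that each $\Psi_U$ is a cotrace.
\end{prop}
\begin{proof}
Fix $\sigma=(U_p\to\dots\to U_0)$ and work on $\cU/U_p$. We first adjoin powers and logarithms of the elements of $G$. Let $\Lambda$ be the free abelian group on $t_0,\dots,t_p$. Embed $G$ into $G\otimes\Lambda$ by means of $1=\sum t_l$, and put
\[
\widetilde A=\cA(\Delta^p)\otimes\bigl(A\otimes_{k[G]}k[G\otimes\Lambda]\bigr)\otimes\Symm(k\otimes G).
\]
Denote the new generators by $g^\lambda$ and $\log g$, and set
\begin{align*}
d_\Delta g^\lambda&=d\lambda\,\log g\cdot g^\lambda,&d_\Delta\log g&=0,\\
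\tau(g^\lambda)&=g^\lambda\exp(\lambda[g]),&\tau(\log g)&=\log g+[g].
\end{align*}
Then $\tau$ commutes with $d_\Delta$. Hence $D$ acts on $\widetilde A$, compatibly with composition and with $d_\Delta$, and $\omega_\sigma$ is now an actual $0$-cochain.

For $u\colon V'\to V$ put
\[
b_u=\prod_lc(U_l,V,V')^{t_l},\qquad a_V=\sum_{j<l}(t_j\,dt_l-t_l\,dt_j)\log c(U_j,U_l,V).
\]
The cocycle identity, together with $\sum t_l=1$, gives
\begin{equation}\label{three}
b_ub_v=c(u,v)\,b_{uv},\qquad b_u^{-1}d_\Delta b_u=a_V-a_{V'},\qquad d_\Delta a_V=\omega_\sigma .
\end{equation}
By the first equation the elements $e'_u=b_u^{-1}e_u$ satisfy $e'_ue'_v=e'_{uv}$. They define a cotrace with values in $\cA(\Delta^p)$-linear cochains of $\widetilde A_c$.

Let $m$ be the composition in $\widetilde A_c$. Let $d_\Delta$ and $d'$ be the derivations of $\widetilde A_c$ which differentiate the coefficients of the $e_u$ and of the $e'_u$ respectively. The cotrace intertwines the twisted differential of $\cA(\Delta^p)\otimes D$ with the bracket with $d'+Q+m+\omega_\sigma$. By the second equation in \eqref{three}, $d_\Delta-d'$ is the inner derivation defined by the $0$-cochain $a=(a_V)$. We fix the sign with which elements are identified with $0$-cochains, and with it the sign of $i_g$, so that $d_\Delta=d'+[a,m]$. The third equation gives $[a,d']=-\omega_\sigma$. We have $[a,Q]=0$, brackets of $0$-cochains vanish, and $[a,[a,m]]=0$ because $a_V^2=0$. Therefore
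\[
e^{\ad a}(d'+Q+m+\omega_\sigma)=d_\Delta+Q+m .
\]
The series is finite, since $a$ has form degree one. Thus $\Psi_\sigma=e^{\ad a}\circ\cotr$ is a morphism of DGLA.

Evaluated on arguments $x_je_{u_j}$, the cochain $\Psi_\sigma(\phi)$ is a sum of terms
\[
\pm\,\phi(a,\dots,a,\,b_{u_1}x_1,\,a,\dots,\,b_{u_n}x_n,\,a,\dots,a)\;b_{u_1\cdots u_n}^{-1}\,e_{u_1\cdots u_n}.
\]
Every $a$ is differentiated at least once, so no logarithms remain. The powers $g^\lambda$ combine into $b_{u_1}\cdots b_{u_n}b_{u_1\cdots u_n}^{-1}\in G$. The remaining dependence on $t$ is polynomial, of degree bounded in terms of the order of $\phi$. Hence $\Psi_\sigma$ takes values in $\cA(\Delta^p)\otimes C(A_c)(U_p)$. The formulas for $a$ and $b$ are compatible with faces, and $a=0$ when $p=0$.
\end{proof}

\subsection{Deformations of twisted forms of $\cO$}

\begin{lemma}\label{cone}
In case (A) the cotrace $\Psi_U$ is a quasi-isomorphism. In cases (B) and (C) there is a complex of sheaves $\mathcal{K}$ on $U$, with $\mathcal{H}^i(\mathcal{K})=0$ for $i\leq0$, such that the cone of the cotrace over $V\in\cU/U$ is $\mathrm{R}\Gamma(V,\mathcal{K})$.
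\end{lemma}
\begin{proof}
Using the generators $e'_u$ we may assume that $c=1$. Then $C(A_c,\cO_c)(U)=\Hom_\cO(\mathcal{N},\cO)$, where
\[
\mathcal{N}_n(V)=\bigoplus_{V\to V_n\to\dots\to V_0\to U}\cO(V)\otimes A(V_1)\otimes\dots\otimes A(V_n).
\]
The total complex $\mathcal{N}$ is a bounded above complex of projective presheaves of $\cO$-modules. Restriction of all factors to $V$ maps $\mathcal{N}(V)$ to the Hochschild complex $\cO(V)\otimes A(V)^{\otimes\bullet}$, naturally in $V$. For each $V$ this is a homotopy equivalence. Its inverse is the inclusion of the summands with all $V_j=V$. The homotopy is the alternating sum over $j$ of the maps which insert $e_{V\to V_j}$ after the $j$-th factor and restrict the later factors to $V$.

By Quillen's decomposition (\cite{Q}, see also \cite{BF}) the Hochschild complex is quasi-isomorphic to $\bigoplus_p\Symm^p(L[1])$. Here $L$ is the cotangent complex of $\cO$ as an abstract $k$-algebra. The composition $\cotr\circ\hkr$ is dual to the map
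\[
x_0\otimes\dots\otimes x_p\mapsto\tfrac1{p!}\,x_0\,\tau_1(x_1)\cdots\tau_1(x_p).
\]
By Lemma \ref{multi} it is therefore the map
\[
\bigoplus_p\RHom_U(\Symm^p(\LL[1]),\cO)\to\prod_p\RHom_U(\Symm^p(L[1]),\cO)
\]
induced by $L\to\LL$. The sum and the product agree, because the $p$-th term lies in degrees $\geq p$. In case (A) we have $L\simeq\LL$, and the claim follows.

In cases (B) and (C) let $N_p$ be the fiber of $\bigwedge^pL\to\bigwedge^p\LL$. Then
\[
\mathcal{K}=\prod_{p\geq1}\mathrm{R}\mathcal{H}om(N_p,\cO)[1-p].
\]
The map $\mathcal{H}^0L\to\mathcal{H}^0\LL$ is surjective, so $N_p$ has cohomology in degrees $\leq0$. It remains to see that $\mathcal{H}om(\mathcal{H}^0N_1,\cO)=0$. By the transitivity triangle for $P_x\to\cO_x$, the stalk of $\mathcal{H}^0N_1$ at $x$ is $\cO_x\otimes\Omega^1_{P_x/\CC[z]}$, where $\CC[z]$ is the polynomial ring in all the coordinates. By Taylor's formula, a derivation $P_x\to\cO_x/\mathfrak{m}_x^j$ which kills the coordinates is zero. So the image of any local map $\mathcal{H}^0N_1\to\cO$ consists of sections with zero Taylor series at every point, and these vanish.
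\end{proof}

\begin{thm}\label{control}
The morphism $\Psi$ induces a natural equivalence
\[
\MC^2(\gS\otimes\m)\cong\Defd(\cS)(R).
\]
\end{thm}
\begin{proof}
In case (A), $\Psi$ is a quasi-isomorphism by Lemmas \ref{cone} and \ref{tot}, and we apply Lemma \ref{graded}. In cases (B) and (C) the same lemmas and Lemma \ref{obstr} give a fully faithful functor to $\Def(\cS)(R)$. We determine its essential image.

First, a deformation which lies in the image locally lies in the image. By induction on the length of $R$ we may assume this modulo an ideal $J$ with $J\m=0$. By Lemma \ref{tot} the obstruction of Lemma \ref{obstr} is determined by its images in the groups $H^1(\Cone\Psi_U)\otimes J$. By Lemma \ref{cone} these are the groups $\Gamma(U,\mathcal{H}^1(\mathcal{K}))\otimes J$. The obstruction vanishes locally, hence it vanishes.

Next, the image of $\Psi_U$ consists of the deformations $H^0(A\otimes R)$ defined by Maurer--Cartan elements of $D(U)[1]\otimes\m$. Let $K\subset A$ be any chart on $U$, embedded as in Lemma \ref{chart}. Let $D(K,A)$ be the complex of operators with arguments in $K$ and values in $A$. Consider the maps
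\[
D(U)\to D(K,A)\leftarrow D(K).
\]
The first is surjective, because $W_K$ is a direct summand of $W$. Both are quasi-isomorphisms. Indeed, \eqref{contr} reduces this to multivectors, where all three complexes compute $\RHom_U(\Symm^p(\LL[1]),\cO)$ by Lemmas \ref{chart} and \ref{multi}. The fiber product is the DGLA of operators preserving $K$, and it is quasi-isomorphic to $D(U)[1]$ and to $D(K)[1]$. For each of its Maurer--Cartan elements the inclusion $K\otimes R\subset A\otimes R$ induces an isomorphism on $\mathcal{H}^0$. So $D(U)$ and $D(K)$ define the same deformations, and the essential image is $\Defd(\cS)(R)$.
\end{proof}

\section{Formality}\label{form}

\subsection{The Kontsevich--Shoikhet brackets}\label{ss:KS}
Disregard $Q$ for the moment. The homotopy transfer theorem (\cite{LV}, 10.3), applied to $(D[1],\delta)$ and the contraction \eqref{contr}, gives $L_\infty$-operations $\ell_n$, $n\geq2$, on $\cV[1]$. The operation $\ell_n$ is a sum over binary trees with $n$ leaves. One places $\hkr$ at the leaves, the Gerstenhaber bracket at the vertices, $h$ on the inner edges and $\pr$ at the root. Thus $\ell_2$ is the Schouten bracket, and the $\ell_n$ are polydifferential expressions with rational coefficients which do not depend on $X$.

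Reversal of the arguments, with the sign $(-1)^{(n-1)(n-2)/2}$ on $D^n$, is an automorphism of this DGLA. It acts on $\cV^p$ by $(-1)^{p-1}$. We choose the contraction to commute with it. Since $\ell_n$ lowers $\sum(p_i-1)$ by $n-2$, it then vanishes for odd $n$. Shoikhet \cite{Sh} constructed operations of this kind by means of configuration integrals. We do not use his formulas.

\subsection{Local complete intersections}
Let $\cU^\circ\subset\cU$ be a full subcategory each of whose objects maps to the domain of a Koszul chart.

\begin{prop}\label{lci}
On $\cU^\circ$ the presheaves of DGLA $D[1]$ and $\cV[1]$ are connected by a chain of $L_\infty$-quasi-isomorphisms commuting with the operators $i_g$.
\end{prop}
\begin{proof}
Fix $U\in\cU^\circ$ and write $A$, $D$, $\cV$ for sections over $U$. By Lemmas \ref{chart} and \ref{multi}, $\cV$ is quasi-isomorphic, as a commutative DG algebra graded by $p$, to the symmetric algebra of a finite complex of finite free $\cO(U)$-modules. Hence
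\begin{equation}\label{perfect}
\mathbf{L}\!\Symm^p_A\cV^1\to\cV^p\quad\text{is a quasi-isomorphism.}
\end{equation}

We recall the construction of \cite{DTT}. A brace algebra is naturally a homotopy Gerstenhaber algebra, whose underlying $L_\infty$-algebra is the one given by the Gerstenhaber bracket (loc.\ cit., Theorem 2). Let $\mathtt{B}(D)$ be the bar construction of this structure on $D$. Up to shifts it is the cofree cocommutative coalgebra on the Lie coalgebra $\mathfrak{h}_D$ of Lie words in $D$. Let $\mathfrak{h}\subset\mathfrak{h}_D$ be spanned by the words in $A\oplus\cV^1$ with at most one letter from $\cV^1$. Let $\Xi\subset\mathtt{B}(D)$ be the cofree cocommutative coalgebra on $\mathfrak{h}$.

By loc.\ cit., Theorem 3, the structure maps vanish on monomials of $\Xi$ with more than two letters, and on two letters they are the product and the bracket. This is a universal identity, so it holds here with Koszul signs. Indeed, by counting Hochschild degrees, the only maps in question are of the form
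\[
\alpha f_1v(f_2)+\beta f_2v(f_1)\qquad\text{and}\qquad\mu\, v_2v_1f+\nu\, v_1v_2f
\]
for functions $f$, $f_j$ and derivations $v$, $v_j$, and it is shown there that the four constants are zero. Thus $\Xi$ is a DG subcoalgebra of both $\mathtt{B}(D)$ and $\mathtt{B}(\cV)$. Applying the cobar construction we obtain
\begin{equation}\label{zigzag}
D\rightsquigarrow\Omega_{\mathbf{e}_2}\mathtt{B}(D)\xleftarrow{\ \sigma\ }\Omega_{\mathbf{e}_2}\Xi\xrightarrow{\ \rho\ }\cV .
\end{equation}
The first arrow is a homotopy morphism and a quasi-isomorphism (loc.\ cit., Proposition 3). The others are morphisms of DG Gerstenhaber algebras. The diagram is natural in $U$. It commutes with $i_g$, because $i_g$ is a derivation of the brace structure and maps $\cV^1$ to $A$. It remains to show that $\sigma$ and $\rho$ are quasi-isomorphisms.

The commutative cobar constructions $\Omega_{\mathbf{comm}}\mathfrak{h}$ and $\Omega_{\mathbf{comm}}\mathfrak{h}_D$ are subalgebras of the two middle terms of \eqref{zigzag}, and the inclusions are quasi-isomorphisms. To see this, filter by the number of letters and then by the number of Lie words. What is left is the free commutative algebra on the Lie cobar construction of a cofree cocommutative coalgebra, and the claim is the Koszul duality of the commutative and Lie operads. So we may restrict $\sigma$ and $\rho$ to these subalgebras.

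Grade $\Omega_{\mathbf{comm}}\mathfrak{h}$ by the number $p$ of letters from $\cV^1$. The components $p=0,1$ are those of the cobar-bar resolution of the square zero extension $A\oplus\cV^1$. They are a resolution $A'$ of $A$ and a semi-free resolution $\cV'$ of $\cV^1$ over $k\oplus A'\simeq k\times A$. The component $p\geq1$ is $\Symm^p_{k\oplus A'}\cV'$, which is a model of $\mathbf{L}\!\Symm^p_A\cV^1$. By \eqref{perfect}, $\rho$ is a quasi-isomorphism.

Finally, filter $D$ by the subcomplexes $F_pD=\bigoplus_{n<p}D^n\oplus\ker(\delta|_{D^p})$. The $n$-ary operation of the homotopy commutative structure lowers the Hochschild degree by $n-2$. So this structure is filtered, and $\operatorname{gr}D\to\cV$ is a strict quasi-isomorphism of homotopy commutative algebras. It induces a quasi-isomorphism $\operatorname{gr}\Omega_{\mathbf{comm}}\mathfrak{h}_D\to\cV$, whose composition with $\operatorname{gr}\sigma$ is $\rho$. Hence $\operatorname{gr}\sigma$ is a quasi-isomorphism. The filtrations are exhaustive and start at $p=0$, so $\sigma$ is a quasi-isomorphism as well.
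\end{proof}

\section{Formality for the algebroid Hochschild complex}\label{twform}

\subsection{Arbitrary singularities}
Extend the contraction \eqref{contr} linearly over the forms on each simplex, and perturb the differential $d_\Delta+\delta$ by $\xi=[Q,\cdot]+i_\omega$. The operator $\xi h$ lowers the Hochschild degree, so it is locally nilpotent on each simplex. The perturbation lemma gives a contraction of $\gS$ onto $\Tot\cV[1]$. Since $\xi$ commutes with $\hkr$ and $h\circ\hkr=0$, the perturbed inclusion is still $\hkr$, and the perturbed differential is $d_\Delta+\xi$. Let $\sKS$ be the $L_\infty$-algebra obtained by homotopy transfer along this contraction.

Expanding the perturbed homotopy and projection amounts to attaching additional leaves, labelled by $Q+\omega$, to the trees of \ref{ss:KS}. So the operations of $\sKS$ of arity $n\geq2$ are
\[
(\pi_1,\dots,\pi_n)\mapsto\sum_{j\geq0}\frac1{j!}\,\ell_{n+j}(\underbrace{Q+\omega,\dots,Q+\omega}_{j},\pi_1,\dots,\pi_n),
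\]
and the sum is finite on each simplex. The transfer theorem yields the following.

\begin{thm}\label{KS}
The $L_\infty$-algebra $\sKS$ has the same underlying complex as $\sS$. The map $\hkr$ extends to an $L_\infty$-quasi-isomorphism from $\sKS$ to $\gS$.\qed
\end{thm}

\subsection{Removal of the higher brackets}

\begin{thm}\label{strict}
Suppose that $X\setminus Z$ is a local complete intersection and that $\mathcal{H}^i_Z(\cO)=0$ for $i\leq3$. Then there is a natural equivalence
\[
\MC^2(\sS\otimes\m)\cong\MC^2(\gS\otimes\m).
\]
If $Z$ is empty, the two DGLA are $L_\infty$-quasi-isomorphic.
\end{thm}
\begin{proof}
Let $\cU^\circ$ consist of the objects which map to the domain of a Koszul chart in $X\setminus Z$. This is a sieve covering $X\setminus Z$. Let $\mathfrak{s}^\circ$ and $\mathfrak{g}^\circ$ be the twisted totalizations over $\cU^\circ$. The chain of Proposition \ref{lci} extends multilinearly over the forms on each simplex and commutes with $i_\omega$. By Lemma \ref{tot} it gives a chain of $L_\infty$-quasi-isomorphisms between $\mathfrak{s}^\circ$ and $\mathfrak{g}^\circ$.

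We compare with $X$ by a depth argument, as in \cite{Sch}. The twist lowers $p$, so the subspaces $\bigoplus_{p\leq q}\cV^p$ define a filtration of $\sS$ and of $\mathfrak{s}^\circ$. By Lemma \ref{multi}, the fiber of the restriction $\sS\to\mathfrak{s}^\circ$ has graded pieces
\[
\RHom\bigl(\Symm^p(\LL[1]),\mathrm{R}\underline\Gamma_Z\cO\bigr)[1].
\]
These have cohomology in degrees $\geq p+3$. By Lemma \ref{multi} again, the quotients by the $q$-th step of the filtration have cohomology in degrees $\geq q$. Hence the cone of the restriction has no cohomology in degrees $\leq1$, and it is acyclic if $Z$ is empty. The same holds for $\gS\to\mathfrak{g}^\circ$, since $\hkr$ is a quasi-isomorphism over both $\cU$ and $\cU^\circ$. By Lemma \ref{obstr} both restrictions induce equivalences on $\MC^2$.
\end{proof}

\subsection{Manifolds}

\begin{prop}\label{manifold}
Let $X$ be a $C^\infty$ manifold, and let $H$ be a closed $3$-form representing the de Rham class of $\cS$. Then $\sS$ is $L_\infty$-quasi-isomorphic to $\mathfrak{s}(\cO_X)_H$.
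\end{prop}
\begin{proof}
Let $\cA_X^\bullet$ and $V^\bullet(\cO)$ be the sheaves of forms and of multivector fields. By Lemma \ref{chart}, $\LL\to\cA^1_X$ is a quasi-isomorphism of sheaves. By Lemma \ref{multi} the maps
\[
\cV^p\to\Hom_\cO(\Symm^p(\LL[1]),\cO)\leftarrow V^p(\cO)
\]
are quasi-isomorphisms, and the first is surjective. Their fiber product consists of the multivectors which descend to $\cO$. It is closed under the bracket and under the $i_g$. So $\sS$ is quasi-isomorphic to $\Tot V^\bullet(\cO)[1]$, twisted by the contraction with the Whitney form $\eta$ of $dc/c$.

The form $\eta$ is a $3$-cocycle of $\Tot\cA^{\geq1}_X$, and its class is the de Rham class of $\cS$ up to a nonzero constant. By \eqref{scale} we may assume that $H-\eta$ is the coboundary of $\beta_1+\beta_2$, with $\beta_j\in\Tot\cA^j_X$. By \cite{BGNT3}, Lemma 5.3, contraction of a $j$-form with $j$ multivectors defines a morphism $\Phi$ from the abelian DGLA $\cA_X^\bullet[2]$ to the Chevalley complex of $V^\bullet(\cO)[1]$. The twists by $\eta$ and by $H$ are given by $\Phi(\eta)$ and $\Phi(H)$. They are therefore conjugate under $\exp\Phi(\beta_1+\beta_2)$. The exponential is defined, because $\Phi(\beta_1)$ raises the degree of forms on simplices and $\Phi(\beta_2)$ is a binary operation. Finally, $\mathfrak{s}(\cO_X)_H$ maps quasi-isomorphically to the twist by $H$, since $V^\bullet(\cO)$ is fine.
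\end{proof}

\section{Application to deformation theory}\label{appl}

\begin{thm}\label{main}
For every $X$ of type (A), (B) or (C), every twisted form $\cS$ of $\cO_X$ and every Artin algebra $R$ there is an equivalence of $2$-groupoids, natural in $R$,
\[
\MC^2(\sKS\otimes\m)\cong\Defd(\cS)(R).
\]
\end{thm}
\begin{proof}
Combine Theorems \ref{KS} and \ref{control}.
\end{proof}

\begin{thm}\label{main2}
Suppose that $X$ is a local complete intersection outside a closed subset $Z$ such that $\mathcal{H}^i_Z(\cO_X)=0$ for $i\leq3$. Then there is an equivalence, natural in $R$,
\[
\MC^2(\sS\otimes\m)\cong\Defd(\cS)(R).
\]
If $X$ is a $C^\infty$ manifold, then $\sS$ may be replaced by $\mathfrak{s}(\cO_X)_H$.
\end{thm}
\begin{proof}
Combine Theorems \ref{strict} and \ref{control} with Proposition \ref{manifold}.
\end{proof}

If $\m^2=0$, only the underlying complex matters. In that case the conclusion of Theorem \ref{main2} holds for every $X$, by Theorem \ref{main}. It can fail at the next order.

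\begin{thm}\label{counter}
Let $B=\CC\oplus V$, where $V^2=0$ and $n=\dim V\geq4$. Let $X=\operatorname{Spec}B$ and let $\cS$ be trivial. The functors $\pi_0\MC^2(\sS\otimes\m)$ and $\pi_0\Def(\cS)(R)$ are not isomorphic, even on the algebras with $\m^3=0$.
\end{thm}
\begin{proof}
Here $\Def(\cS)$ is the deformation functor of the associative algebra $B$. The category $\cU$ has the final object $X$, and evaluation there is a quasi-isomorphism of DGLA $\sS\to\cV(X)[1]$. Choose the $e_u$ so that $G\to\cO^\times$ is trivial. The construction of $A$ is then canonical, so $GL(V)$ acts on $\cV(X)$. Both functors have the tangent space
\[
T=HH^2(B)=\Hom(V\otimes V,V)/V^* .
\]
Indeed, the normalized Hochschild differential vanishes on $\Hom(V^{\otimes j},V)$, and it embeds $\Hom(V^{\otimes j},\CC)$ into $\Hom(V^{\otimes j+1},V)$ for $j\geq1$.

Let $T_{\mathrm{Pois}}$ and $T_{\mathrm{Ass}}$ be the cones of tangent vectors which lift to $\CC[t]/t^3$ in the first and in the second functor. An isomorphism of functors would give a linear automorphism of $T$ carrying one cone to the other. We show that only $T_{\mathrm{Ass}}$ has an irreducible component of dimension $n$.

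The class of $\mu\colon V\otimes V\to V$ lies in $T_{\mathrm{Ass}}$ if and only if the associator of $\mu$ is the coboundary of some $\beta\colon V\otimes V\to\CC$, which is then unique. In that case the associator $\alpha$ of the unital product $\mu+\beta$ on $\CC\oplus V$ is scalar. The pentagon identity gives $u\,\alpha(v,w,x)+\alpha(u,v,w)\,x=0$, whence $\alpha=0$. So $T_{\mathrm{Ass}}$ is the quotient of the variety of associative products on $\CC\oplus V$ with unit $1$ by the free action of $V^*$ by translations.

Consider the path algebra of the quiver with two vertices and $n-1$ parallel arrows. It has dimension $n+1$ and is hereditary. So its $HH^2$ vanishes, and its orbit under $V^*\rtimes GL(V)$ is open \cite{Ga}. Its automorphism group has dimension $(n-1)^2+(n-1)$. Hence the orbit has dimension $2n$, and it gives a component of $T_{\mathrm{Ass}}$ of dimension $n$.

The cone $T_{\mathrm{Pois}}$ is the zero set of the Schouten square on cohomology. It is closed and $GL(V)$-stable. It contains every Lie bracket on $V$, since the square of the corresponding biderivation is its Jacobiator. The module $T$ is the sum of three irreducible modules, with highest weights
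\[
(1,0,\dots,0,-2),\qquad(1,0,\dots,0,-1,-1),\qquad(0,\dots,0,-1).
\]
So $\mathbb{P}(T)$ has three closed orbits, of dimensions $2n-3$, $3n-7$ and $n-1$. The projectivization of a component of dimension $n$ contains a closed orbit. Since $n\geq4$, such a component must be the third summand. This summand consists of the brackets $\lambda(v)w-\lambda(w)v$ with $\lambda\in V^*$. But it lies in the closure of the strictly larger irreducible family of Lie brackets
\[
[v,w]=\lambda(v)Sw-\lambda(w)Sv,\qquad\lambda\neq0,\quad S\colon V\to\ker\lambda,
\]
as one sees by taking for $S$ a projector. So it is not a component.
\end{proof}

\begin{cor}
Under the hypothesis of Theorem \ref{main2}, $\Defd(\cS^{\otimes n})\cong\Defd(\cS)$ for every integer $n\neq0$.
\end{cor}
\begin{proof}
The proofs apply to $\cS^{\otimes n}$ with the same $\cU$ and $A$ and with the cocycle $c^n$. This replaces $\omega$ by $n\omega$. Now use \eqref{scale}.
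\end{proof}

\begin{example}\label{nodal}
Let $X=E\times C$, where $E$ is a complex elliptic curve and $C$ is a nodal cubic. Let $[\cS]\in H^2_{\text{\'et}}(X,\cO^\times)$ be the product of a line bundle of degree one on $E$ and a generator of $H^1_{\text{\'et}}(C,\mathbb{Z})$. The contraction of $d\log[\cS]$ with the translation vector field of $E$ is a nonzero element of $H^1(E,\cO)\otimes H^1(C,\cO)=H^2(X,\cO)$. Hence $H^0(\sS)$ has smaller dimension than for the trivial gerbe. So this algebraic gerbe and the trivial one have inequivalent deformation $2$-groupoids.
\end{example}

\begin{remark}\label{wild}
In cases (B) and (C) one may also carry out the construction with $P=\CC$. Then $\LL=L$, the cotrace is a quasi-isomorphism as in case (A), and the proof of Theorem \ref{main} describes all of $\Def(\cS)$. This functor is larger than $\Defd(\cS)$ on any manifold of positive dimension.

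To see this, let $\theta$ be a nonzero derivation of the field $\CC$. Make $\cO[\epsilon]$ into a $\CC[\epsilon]$-algebra through $\lambda\mapsto\lambda+\epsilon\theta(\lambda)$, and twist $\cS\otimes\CC[\epsilon]$ accordingly. This is a flat commutative deformation. If it were locally a star product, it would be locally trivial. Then $\theta$ would extend to a derivation $\Theta$ of $\cO$ near the origin of a chart, and we could assume that $\Theta$ kills the coordinates. By Taylor's formula, $(\Theta f)(x)=\theta(f(x))$ at the points $x$ with rational coordinates. But $\theta$ is unbounded on every disc. Choosing small coefficients $\lambda_m$ one after another, we find an entire function $f=\sum_m\lambda_m\prod_{j<m}(z_1-1/j)$ with $\theta(f(1/m))\to\infty$. This contradicts the continuity of $\Theta f$.
\end{remark}

\end{document}
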